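\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\app}{\mathrm{app}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Real}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Interaction of viscous vortices:\\ a short proof using supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gallay's theorem on the planar Navier-Stokes flow that
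starts from finitely many point vortices. On any time interval without
collisions, each rescaled vortex equals a Gaussian plus a deformation of size
$\nu t$, up to an error $\cO((\nu t)^{3/2})$. We estimate this error in an $L^2$
space whose weight is the reciprocal of an approximate supersolution, obtained
by adding a small wide Gaussian to the deformed vortex. A single energy
inequality then applies in the whole plane and down to the initial time. It
also yields a Gaussian weight where the original statement has an exponential
one.
\end{abstract}

\section{Introduction}\label{sec1}

At high Reynolds number, the vorticity of a planar flow tends to gather in small
and almost circular cores. While the cores are far apart, each one is carried by
the velocity of the others, spreads by diffusion, and is made slightly
elliptical by the ambient strain. This picture goes back to formal expansions
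such as \cite{TT}. It was justified by Gallay \cite{Ga} for flows that start
from point vortices, and our purpose is to give a simpler proof of his theorem.

The vorticity $\omega(x,t)$ of an incompressible fluid of viscosity $\nu>0$ in
$\R^2$ obeys
\begin{equation}\label{V}
  \partial_t\omega+v^\omega\cdot\nabla\omega=\nu\Delta\omega,\qquad
  v^\omega(x)=\frac1{2\pi}\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^2}\,\omega(y)\dd y,
\end{equation}
where $x^\perp=(-x_2,x_1)$. For fixed viscosity, the Cauchy problem is settled
by the following result.

\begin{theorem}[\cite{GG}]\label{thmGG}
For every $\nu>0$ and every finite measure $\mu$, equation \eqref{V} has exactly
one mild solution $\omega\in C((0,\infty),L^1\cap L^\infty)$ which is bounded in
$L^1$ and tends weakly to $\mu$ as $t\to0$.
\end{theorem}

For $\mu=\alpha\delta_0$ this is the Lamb-Oseen vortex
$\frac{\alpha}{\nu t}G(x/\sqrt{\nu t})$, where
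\[
  G(\xi)=\frac1{4\pi}e^{-|\xi|^2/4},\qquad
  v^G(\xi)=\phi(|\xi|)\,\xi^\perp,\qquad
  \phi(r)=\frac{1-e^{-r^2/4}}{2\pi r^2}.
\]
The limit $\nu\to0$ for several vortices, or for one vortex in a background
flow, has been approached in three ways.

\medskip\noindent{\bf 1)} {\em Moment estimates.} Marchioro \cite{Ma} and Ceci
and Seis \cite{CS} show that the vorticity stays concentrated near a solution of
the point vortex system. These arguments do not determine the shape of the
cores.

\medskip\noindent{\bf 2)} {\em Weighted enstrophy.} Gallay \cite{Ga} builds an
approximate solution and bounds the error in a weighted $L^2$ space. His weight
is glued from a Gaussian, a constant and an exponential, and it carries a
nonradial correction designed to cancel the strain. The estimates are then made
region by region. Donati and Gallay \cite{DoG} treat one vortex in a smooth
external flow with an improved, Gaussian-like weight, and Nguyen \cite{N1}
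applies the three-region weight to vortex-wave data. In these works, much of the
effort goes into time intervals that are not short.

\medskip\noindent{\bf 3)} {\em Arnold's functionals.} For special
configurations, energy functionals based on \cite{GS} reach much longer times
\cite{DG} or come close to a collapse \cite{N2}. In \cite{N2} the inner part of
the weight is defined directly from the approximate Euler profile, which avoids
a separate nonradial correction. The weight still has three regimes, and the
theorem of \cite{Ga} is used on an initial time interval.

\medskip Our proof belongs to the second family, but its weight needs no gluing
and its energy estimate is not split into regions. We state the result and
explain the method in the next section.

\section{The viscous $N$-vortex solution}\label{sec2}

Fix $N\ge2$, distinct points $x_1,\dots,x_N\in\R^2$ and nonzero numbers
$\alpha_1,\dots,\alpha_N$. Let $\omega^\nu$ solve \eqref{V} with
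$\mu=\sum_i\alpha_i\delta_{x_i}$. We need the following facts, in which $\nu$ is
fixed and nothing is uniform as $\nu\to0$.

\begin{proposition}[\cite{GG}]\label{fixednu}
One has $\omega^\nu=\sum_i\omega_i^\nu$, where $\omega_i^\nu$ is the solution of
$\partial_t\omega_i^\nu+v^{\omega^\nu}\cdot\nabla\omega_i^\nu=\nu\Delta\omega_i^\nu$
with initial value $\alpha_i\delta_{x_i}$. Moreover
\[
  \int\omega_i^\nu\dd x=\alpha_i,\qquad
  |\omega_i^\nu(x,t)|\le\frac{C_\nu}{t}\,e^{-|x-x_i|^2/(5\nu t)},
\]
and the function $\xi\mapsto(\nu t/\alpha_i)\,\omega_i^\nu(x_i+\sqrt{\nu t}\,\xi,t)$
tends to $G$ in $L^2(\R^2)$ as $t\to0$.
\end{proposition}

The decomposition and the Gaussian bound rest on the estimates of \cite{Os,CL}
for the fundamental solution. The last assertion is \cite[Proposition~4.5]{GG}.

Assume that the Helmholtz-Kirchhoff system
\begin{equation}\label{PW}
  z_i'=\frac1{2\pi}\sum_{j\ne i}\alpha_j\frac{(z_i-z_j)^\perp}{|z_i-z_j|^2},
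  \qquad z_i(0)=x_i,
\end{equation}
has a solution without collision on $[0,T]$. Let $d>0$ be the smallest distance
between two of its points on that interval. As in \cite{Ga}, the vortices are
centered on the solution of
\begin{equation}\label{PW2}
  (z_i^\nu)'=\sum_{j\ne i}\frac{\alpha_j}{\sqrt{\nu t}}\,
  v^G\Bigl(\frac{z_{ij}}{\sqrt{\nu t}}\Bigr),\qquad
  z_{ij}=z_i^\nu-z_j^\nu,\qquad z_i^\nu(0)=x_i.
\end{equation}
Away from collisions, the right-hand side is a smooth function of the positions
and of $\nu t\in[0,\infty)$, and it reduces to that of \eqref{PW} when $\nu t=0$.
Hence $z^\nu\to z$ in $C^2([0,T])$ as $\nu\to0$. The rescaled profiles $w_i$ are
defined by
\begin{equation}\label{wdef}
  \omega_i^\nu(x,t)=\frac{\alpha_i}{\nu t}\,
  w_i\Bigl(\frac{x-z_i^\nu(t)}{\sqrt{\nu t}},t\Bigr).
\end{equation}

To describe their deformation, we work in $Y=L^2(\R^2,G^{-1}\dd\xi)$ with the
operators
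\[
  \cL f=\Delta f+\tfrac12\,\xi\cdot\nabla f+f,\qquad
  \Lambda f=v^G\cdot\nabla f+v^f\cdot\nabla G.
\]
Identifying $\R^2$ with $\mathbb C$, we set for $n=2,3,4$
\begin{equation}\label{Sigma}
  \Sigma_{i,n}(\xi,t)=\frac{(-1)^{n-1}}{2\pi n}\sum_{j\ne i}
  \frac{\alpha_j}{\alpha_i}\Real\Bigl[\Bigl(\frac{d\,\xi}{z_{ij}(t)}\Bigr)^n\Bigr],
  \qquad D_{i,n}=\nabla^\perp\Sigma_{i,n}.
\end{equation}
Let $F_i^\nu(\cdot,t)$ be the solution, provided by Lemma~\ref{resolvent} below,
of
\begin{equation}\label{Fnu}
  \frac{\nu}{\alpha_i}(1-\cL)F_i^\nu+\Lambda F_i^\nu+D_{i,2}\cdot\nabla G=0.
\end{equation}
With $\Pi_0$ denoting the angular average, let
\begin{equation}\label{Fbar}
  \bar F_i(t)=-\frac{\alpha_i}{d^2}\int_0^t\frac st\,e^{\log(t/s)\cL}\,
  \Pi_0\bigl[(D_{i,2}+v^{F_i^\nu})\cdot\nabla F_i^\nu\bigr](s)\dd s,\qquad
  w_i^\app=G+\frac{\nu t}{d^2}\bigl(\bar F_i+F_i^\nu\bigr).
\end{equation}
These are the profiles of \cite{Ga}, where $D_{i,2}$ and $D_{i,2}\cdot\nabla G$
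are called $D_i$ and $A_i$.

\begin{theorem}\label{main}
There are positive constants $\nu_0,\beta,K$, depending only on $T$ and on the
initial measure, such that for $0<\nu\le\nu_0$, $0<t\le T$ and $1\le i\le N$,
\begin{equation}\label{mainest}
  \Bigl(\int_{\R^2}|w_i(\xi,t)-w_i^\app(\xi,t)|^2\,e^{\beta|\xi|^2}\dd\xi\Bigr)^{1/2}
  \le K\Bigl(\frac{\nu t}{d^2}\Bigr)^{3/2}.
\end{equation}
\end{theorem}

The main theorem of \cite{Ga} (Theorem~2.5 in the 2009 preprint) is the same
estimate with the weight $e^{\beta|\xi|/4}$, so it follows from \eqref{mainest}.
Since $F_i^\nu$ and $\bar F_i$ will be seen to be bounded in $Y$, we also recover
the other two theorems of that paper.

\begin{corollary}
In the norm of \eqref{mainest}, $w_i-G=\cO(\nu t/d^2)$ uniformly on $(0,T]$. In
particular $\omega^\nu(t)$ tends weakly to $\sum_i\alpha_i\delta_{z_i(t)}$ as
$\nu\to0$, for each $t\in[0,T]$.
\end{corollary}

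The idea of the proof is as follows. Suppose that $f$ solves a linear
drift-diffusion equation in conservation form and that $\rho>0$ is a
supersolution. Then $\int f^2/\rho$ decreases, however large the drift may be.
This is the quadratic case of the general relative entropy principle \cite{MMP}.
The deformed vortex nearly solves our equation, so it is a natural candidate for
$\rho$. Far from the center, however, its expansion breaks down and changes
sign. We repair this by {\em adding} a floor $m$, which is an exact
supersolution of amplitude $(\nu t/d^2)^2$. The floor is small enough to preserve
the cancellation that neutralizes the self-interaction, and large enough to
absorb the errors of the expansion at all distances. It also supplies a
Poincar\'e inequality, so that no separate analysis of short times is needed.

This use of a sum of supersolutions is, to our knowledge, new in the present
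problem. Several other ingredients are not. The form of the approximate solution
and the idea of flattening the weight around the other vortices come from
\cite{Ga}. The cancellation \eqref{moment} comes from \cite{GW05}. The inversion
of $\Lambda$ and its viscous regularization are due to \cite{GW07,Ga}, and we
reprove them using a Hardy inequality of the kind found in \cite{GS}. The closest
precedents for a weight adapted to the deformed vortex are \cite{DoG,N2}, and
Gaussian barriers are classical. Apart from Theorem~\ref{thmGG},
Proposition~\ref{fixednu} and textbook analysis, everything we use is proved
below.

\section{Construction of an approximate solution}\label{sec3}

The scaling $(x,t)\mapsto(x/d,t/d^2)$ preserves $\nu$ and the circulations, so we
may take $d=1$. We write
\[
  \eps=\sqrt{\nu t},\qquad \eta_{ij}=z_{ij}/\eps,\qquad \jx=(1+|\xi|^2)^{1/2},
\]
and we often use $\eps^2/\nu=t\le T$. From now on, constants do not depend on
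$\nu$, $t$ or $\xi$ unless this is indicated. The viscosity, and with it $\eps$,
is as small as needed. In particular $1/2\le|z_{ij}|\le L$ for $i\ne j$ and some
constant $L$.

For $f=(f_1,\dots,f_N)$, introduce the divergence-free fields
\[
  V_i[f](\xi)=\sum_{j=1}^N\frac{\alpha_j}{\nu}\,v^{f_j}(\xi+\eta_{ij}),\qquad
  S_i(\xi,t)=\sum_{j\ne i}\frac{\alpha_j}{\nu}
  \bigl(v^G(\xi+\eta_{ij})-v^G(\eta_{ij})\bigr).
\]
By \eqref{PW2} and \eqref{wdef}, the equation for $\omega_i^\nu$ becomes
\begin{equation}\label{weq}
  \cP_iw_i+V_i[w-G]\cdot\nabla w_i=0,\qquad\text{where}\quad
  \cP_i=t\partial_t-\cL+\Bigl(\frac{\alpha_i}{\nu}v^G+S_i\Bigr)\cdot\nabla
\end{equation}
and $w-G=(w_j-G)_j$.

\subsection{The velocity fields}

The two lemmas of this subsection are elementary and are proved in
Section~\ref{app}. Put $\|f\|_*=\|\jx^4f\|_{H^1}$.

\begin{lemma}\label{BS}
Let $n\in\{0,1,2\}$. If $\|f\|_*<\infty$ and the moments of $f$ of order less
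than $n$ vanish, then
\begin{equation}\label{decay}
  |v^f(\xi)|\le C\jx^{-n-1}\|f\|_*,\qquad
  |v^f(\xi+\eta_{ij})|\le C\eps^{n+1}\jx^{n+1}\|f\|_*\quad(j\ne i),
\end{equation}
and
\begin{equation}\label{moment}
  \int f\;\xi\cdot v^f\dd\xi=0.
\end{equation}
\end{lemma}

\begin{lemma}\label{strain}
One has $|S_i|\le Ct|\xi|$ if $\eps|\xi|\le1/4$ or $\eps|\xi|\ge L+1$. Moreover,
for all $\xi\in\R^2$,
\begin{equation}\label{Sexp}
  \bigl|S_i-\alpha_it\,(D_{i,2}+\eps D_{i,3}+\eps^2D_{i,4})\bigr|\le Ct\eps^3\jx^5.
\end{equation}
\end{lemma}

\subsection{The linearized equations}

Conjugation by $G^{1/2}$ turns $1-\cL$ into the harmonic oscillator
$-\Delta+|\xi|^2/16+1/2$. Thus $1-\cL$ is self-adjoint in $Y$ and $1-\cL\ge1$.
Let $Y^k$ be the domain of $(1-\cL)^{k/2}$. Its norm
$\|f\|_k=\|(1-\cL)^{k/2}f\|_Y$ is equivalent to
$\sum_{|a|+|b|\le k}\|\xi^a\partial^bf\|_Y$, and $\|f\|_*\le C\|f\|_1$. All
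derivatives of $v^G$ are bounded and $\partial^bv^f=v^{\partial^bf}$, so
Lemma~\ref{BS} gives
\begin{equation}\label{Lam}
  \|\Lambda f\|_k\le C_k\|f\|_{k+1},\qquad (\Lambda f,f)_Y=0.
\end{equation}
For the second relation, use $v^G\cdot\nabla G=0$ in the first term of $\Lambda$,
and $\nabla G=-\xi G/2$ together with \eqref{moment} in the second.

A function {\em has mode $n$} if it equals $a(r)\cos n\theta+b(r)\sin n\theta$
in polar coordinates. For $n\ge2$, its moments of order $0$ and $1$ then vanish.
Let $Z$ be the space of products $pG$ where $p$ is smooth and each derivative of
$p$ grows at most polynomially. Let $Z_n$ consist of the elements of $Z$ that have
mode $n$. Note that $Z\subset Y^k$ for all $k$, and that $\cL Z_n\subset Z_n$.

For any function $\psi$ we have
$\nabla^\perp\psi\cdot\nabla G=\frac12G\,\partial_\theta\psi$. Therefore, if
$v^f=\nabla^\perp\psi$,
\begin{equation}\label{Lampolar}
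  \Lambda f=\phi\,\partial_\theta(f+h\psi),\qquad\text{where}\quad
  h=\frac{G}{2\phi}=\frac{r^2/4}{e^{r^2/4}-1}\in Z.
\end{equation}

\begin{lemma}\label{inverse}
For $n\ge2$ there is a linear map $\Lambda^{-1}:Z_n\to Z_n$ with
$\Lambda\Lambda^{-1}g=g$ for all $g\in Z_n$.
\end{lemma}

\begin{proof}
Let $b=-\partial_\theta g/(n^2\phi)\in Z_n$, so that $\phi\,\partial_\theta b=g$.
We solve
\begin{equation}\label{psi}
  \Delta\psi+h\psi=b
\end{equation}
among functions of mode $n$ with $\nabla\psi\in L^2$. Such functions satisfy
$n^2\int\psi^2/r^2\le\int|\nabla\psi|^2$. Also $r^2h\le16/5<n^2$, because
$e^s-1\ge s+s^2/2+s^3/6\ge5s^2/4$ for $s\ge0$. The form
$\int(|\nabla\psi|^2-h\psi^2)$ is therefore coercive, and the Lax-Milgram lemma
yields $\psi$. Different modes being orthogonal, \eqref{psi} holds in the sense
of distributions on $\R^2$.

Since $\psi/r\in L^2$, interior elliptic estimates show that $\psi$ is smooth and
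that each of its derivatives is $\cO(\jx)$. Hence $f=\Delta\psi=b-h\psi$ belongs
to $Z_n$. The field $v^f-\nabla^\perp\psi$ is harmonic, and it lies in $L^2$ by
\eqref{decay}, so it vanishes. Now \eqref{Lampolar} gives $\Lambda f=g$.
\end{proof}

\begin{lemma}\label{resolvent}
Let $g\in Z_2$ and $0<|\delta|\le1$. The equation $\delta(1-\cL)f+\Lambda f=g$ has
a unique solution $f^\delta\in Y^1$. It has mode $2$, and
$\|f^\delta-\Lambda^{-1}g\|_k\le C(k,g)|\delta|$ for every $k$.
\end{lemma}

\begin{proof}
By \eqref{Lam} and the Lax-Milgram lemma, for any $g\in Y$ there is a unique
solution in $Y^1$, and $\|f\|_1\le|\delta|^{-1}\|g\|_0$. The operators commute with
rotations, so $f$ has mode $2$ if $g$ does. The equation and \eqref{Lam} give
$\|f\|_{k+1}\le C_k|\delta|^{-1}(\|f\|_k+\|g\|_{k-1})$. By induction,
$\|f\|_k\le C_k|\delta|^{-k}\|g\|_k$ for $k\ge1$.

For $g\in Z_2$, define $f_0=\Lambda^{-1}g$ and $f_{l+1}=-\Lambda^{-1}(1-\cL)f_l$ in
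$Z_2$. Then $f^\delta-\sum_{l=0}^k\delta^lf_l$ solves the same equation with
right-hand side $-\delta^{k+1}(1-\cL)f_k$. It is thus $\cO(|\delta|)$ in $Y^k$.
\end{proof}

\subsection{Third order approximation}

Since $D_{i,n}\cdot\nabla G=\phi h\,\partial_\theta\Sigma_{i,n}\in Z_n$, we can
define
\[
  F_i^0=-\Lambda^{-1}(D_{i,2}\cdot\nabla G),\qquad
  H_i=-\Lambda^{-1}(D_{i,3}\cdot\nabla G).
\]
For $F_i^0$, the right-hand side of \eqref{psi} is $b=-h\Sigma_{i,2}$. So
$F_i^0=-h\Theta$, where $\Theta=\Sigma_{i,2}+\psi$ has mode $2$ and
$\nabla^\perp\Theta=D_{i,2}+v^{F_i^0}$. It follows that
\begin{equation}\label{mode4}
  Q_i:=(D_{i,2}+v^{F_i^0})\cdot\nabla F_i^0
  =\frac{h'(r)}{2r}\,\partial_\theta(\Theta^2)\in Z_4.
\end{equation}
As $Q_i$ has no radial part, we may set
\[
  K_i=-\alpha_i^{-1}\Lambda^{-1}\partial_tF_i^0-\Lambda^{-1}(D_{i,4}\cdot\nabla G+Q_i)
  \in Z_2+Z_4.
\]
Our approximate solution is
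\[
  \hat w_i=G+\eps^2W_i,\qquad W_i=F_i^\nu+\eps H_i+\eps^2K_i.
\]

Each $\Sigma_{i,n}$ is a combination of two fixed harmonic polynomials, with
coefficients bounded in $C^2([0,T])$. Thus $F_i^0,H_i,K_i$ are finite
combinations of fixed elements of $Z$, with coefficients bounded in $C^1([0,T])$.
Applying Lemma~\ref{resolvent} to the two fixed functions that make up
$D_{i,2}\cdot\nabla G$, we also get, for every $k$,
\begin{equation}\label{FnuF0}
  \|F_i^\nu-F_i^0\|_k+\|\partial_t(F_i^\nu-F_i^0)\|_k\le C_k\nu.
\end{equation}
In particular $W_i$ is bounded in every $Y^k$. Its moments of order $0$ and $1$
vanish.

\begin{proposition}\label{residuum}
The residuum $R_i=\cP_i\hat w_i+V_i[\eps^2W]\cdot\nabla\hat w_i$ satisfies
$\|R_i\|_Y\le C\eps^3$.
\end{proposition}

\begin{proof}
Using $\cL G=v^G\cdot\nabla G=0$, we find
\begin{align*}
  R_i={}&(t\partial_t-\cL)(\eps^2W_i)+\alpha_it\,\Lambda W_i+S_i\cdot\nabla\hat w_i
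  +\alpha_it\eps^2\,v^{W_i}\cdot\nabla W_i\\
  &+t\sum_{j\ne i}\alpha_j\,v^{W_j}(\cdot+\eta_{ij})\cdot\nabla\hat w_i.
\end{align*}
The second line is $\cO(\eps^3)$ in $Y$, by \eqref{decay} with $n=2$. In the first
line we insert \eqref{Sexp} and drop all terms with a factor $\eps^3$. In the
terms with a factor $t\eps^2$ we replace $F_i^\nu$ by $F_i^0$, which by
\eqref{FnuF0} costs $\cO(\nu t\eps^2)=\cO(\eps^4)$. What is left is $\alpha_it$
times
\begin{align*}
  &\Bigl[\frac{\nu}{\alpha_i}(1-\cL)F_i^\nu+\Lambda F_i^\nu+D_{i,2}\cdot\nabla G\Bigr]
  +\eps\bigl[\Lambda H_i+D_{i,3}\cdot\nabla G\bigr]\\
  &\qquad+\eps^2\bigl[\Lambda K_i+\alpha_i^{-1}\partial_tF_i^0
  +D_{i,4}\cdot\nabla G+Q_i\bigr],
\end{align*}
and all three brackets vanish.
\end{proof}

The radial correction \eqref{Fbar} plays no role in this construction. Indeed
$\Pi_0Q_i=0$ by \eqref{mode4}, so the angular average in \eqref{Fbar} is
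$\cO(\nu)$ in $Y$ by \eqref{FnuF0}. Since $e^{\tau\cL}$ is a contraction in $Y$, we
have $\|\bar F_i\|_Y\le C\nu t=C\eps^2$. Consequently
\begin{equation}\label{hatapp}
  \|\hat w_i-w_i^\app\|_Y=\|\eps^3H_i+\eps^4K_i-\eps^2\bar F_i\|_Y\le C\eps^3.
\end{equation}

\noindent{\bf Remark.} Let $\theta_{ij}$ be the argument of $z_{ij}$. The
identity $F_i^0=-h\Theta$ reads
\[
  F_i^0=\frac{h(r)\,(r^2+\Omega(r))}{4\pi}\sum_{j\ne i}\frac{\alpha_j}{\alpha_i}\,
  \frac{\cos2(\theta-\theta_{ij})}{|z_{ij}|^2},
\]
where $\Omega$ is the finite-energy solution of
$-\Omega''-\Omega'/r+(4/r^2-h)\Omega=r^2h$. It is nonnegative because $4/r^2>h$.
With \eqref{FnuF0}, this is the formula of \cite{Ga} for the elliptical
deformation.

\section{Control of the remainder}\label{sec4}

Let $f_i=w_i-\hat w_i$. Then $\int f_i\dd\xi=0$, and \eqref{weq} gives
\begin{equation}\label{feq}
  \cP_if_i=-V_i[w-G]\cdot\nabla f_i-V_i[f]\cdot\nabla\hat w_i-R_i.
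\end{equation}
We record two qualitative facts, valid for each fixed $\nu$:
\begin{equation}\label{qual}
  f_i\in C^1((0,T],Y^k)\ \text{ for all }k,\qquad \lim_{t\to0}\|f_i(t)\|_Y=0.
\end{equation}
Indeed $|z_i^\nu(t)-x_i|\le Ct$, so Proposition~\ref{fixednu} shows that
$|w_i|\le C_\nu e^{-|\xi|^2/6}$ on $(0,T]$ and that $w_i\to G$ in $L^2$. Together
these imply $w_i\to G$ in $Y$. For positive times the velocity $v^{\omega^\nu}$ is
smooth with bounded derivatives. Interior parabolic estimates therefore bound
each derivative of $w_i$ by a multiple of $e^{-|\xi|^2/7}$, locally uniformly in
$t\in(0,T]$.

\subsection{Construction of the weight}

Take a smooth radial function on $\R^2$ which is positive outside the origin,
equals $|x|^2$ near $0$ and near infinity, and is constant for
$1/4\le|x|\le L+1$. A small multiple $\Phi$ of it satisfies
\[
  c|x|^2\le\Phi\le|x|^2/8,\qquad|\nabla\Phi|^2\le\Phi,\qquad|\Delta\Phi|\le1/2
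\]
for some $c>0$. With a constant $\lambda>0$ to be chosen, we define
\begin{equation}\label{rho}
  \rho_i=G+\eps^2F_i^0+m,\qquad m=\eps^4e^{-q},\qquad
  q=e^{-\lambda t}\,\eps^{-2}\,\Phi(\eps\xi).
\end{equation}
Thus $\beta|\xi|^2\le q\le|\xi|^2/8$, where $\beta=ce^{-\lambda T}$.

\begin{proposition}\label{weight}
If $\lambda$ is large enough, then for all small $\nu$,
\begin{gather}
  \tfrac12(G+m)\le\rho_i\le2(G+m)\le Ce^{-\beta|\xi|^2},\qquad
  |\nabla\rho_i|\le C\jx\rho_i,\label{w1}\\
  \int\frac{(\rho_i-G)^2}{\rho_i}\dd\xi\le C\eps^4,\label{w2}\\
  \cP_i\rho_i\ge\tfrac12m-C(t+\eps)\rho_i.\label{w3}
\end{gather}
\end{proposition}

\begin{proof}
We first show that $m$ is a supersolution. The function $\Phi(\eps\xi)$ is
annihilated by $t\partial_t-\frac12\xi\cdot\nabla$ and by $v^G\cdot\nabla$. Hence
\[
  \frac{\cP_im}{m}=(1+\Delta q)+(q-|\nabla q|^2)+(\lambda tq-S_i\cdot\nabla q).
\]
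By the choice of $\Phi$, the first group is at least $1/2$ and the second is
nonnegative. Wherever $\nabla q\ne0$, Lemma~\ref{strain} gives
\[
  |S_i\cdot\nabla q|\le Ct|\xi||\nabla q|\le Ct\,e^{-\lambda t}|\xi|^2\le C_0tq,
\]
with $C_0$ independent of $\lambda$. We take $\lambda=C_0$ and obtain
$\cP_im\ge m/2$.

Next, $G+m\ge G^{3/4}m^{1/4}\ge(4\pi)^{-3/4}\eps\,e^{-7|\xi|^2/32}$. As $7/32<1/4$,
it follows that
\begin{equation}\label{absorb}
  \eps\jx^kG\le C_k(G+m)\qquad\text{for every }k.
\end{equation}
Since $F_i^0$ and $\nabla F_i^0$ are $\cO(\jx^kG)$ for some $k$, we deduce that
$\eps^2(|F_i^0|+|\nabla F_i^0|)\le C\eps(G+m)$. Together with
$|\nabla q|\le C|\xi|$, this proves \eqref{w1}. The integrand in \eqref{w2} is then
at most $4\eps^4(F_i^0)^2/G+4m$, which proves \eqref{w2}.

Finally, \eqref{Sexp} gives $S_i=\alpha_itD_{i,2}+\cO(t\eps\jx^5)$. Using
$\Lambda F_i^0+D_{i,2}\cdot\nabla G=0$, we get for some $k$
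\begin{align*}
  \cP_i(G+\eps^2F_i^0)&=S_i\cdot\nabla G+\alpha_it\,v^G\cdot\nabla F_i^0
  +\eps^2(t\partial_t+1-\cL+S_i\cdot\nabla)F_i^0\\
  &=-\alpha_it\,v^{F_i^0}\cdot\nabla G+\cO\bigl((t+\eps)\,\eps\jx^kG\bigr).
\end{align*}
The first term is $\cO(tG)$ by \eqref{decay}, and the second is
$\cO((t+\eps)\rho_i)$ by \eqref{absorb}. Adding $\cP_im\ge m/2$ yields \eqref{w3}.
\end{proof}

\subsection{Energy estimate}

Write $f_i=\rho_ig_i$, and set
\[
  \cE=\sum_{i=1}^N\int\rho_ig_i^2\dd\xi,\qquad
  \cD=\sum_{i=1}^N\int\bigl(\rho_i|\nabla g_i|^2+mg_i^2\bigr)\dd\xi.
\]
We have $\rho_i\ge G/2$, and the derivatives of $\rho_i$ are bounded by
polynomial multiples of $\rho_i$, locally uniformly in $t>0$. In view of
\eqref{qual}, this justifies the differentiations and integrations by parts
below.

\begin{lemma}\label{poincare}
One has $\cE+\sum_i\|f_i\|_*^2\le C\cD$.
\end{lemma}

\begin{proof}
Since $\int\rho_ig_i=0$, estimate \eqref{w2} gives
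$(\int Gg_i)^2=(\int(G-\rho_i)g_i)^2\le C\eps^4\cE$. By the Poincar\'e inequality
for the Gaussian measure,
\[
  \int Gg_i^2\le2\int G|\nabla g_i|^2+\Bigl(\int Gg_i\Bigr)^2\le4\cD+C\eps^4\cE.
\]
As $\rho_i\le2(G+m)$, we get $\cE\le C\cD+C\eps^4\cE$, whence $\cE\le C\cD$. Moreover
$\nabla f_i=\rho_i\nabla g_i+g_i\nabla\rho_i$ and $\jx^{10}\rho_i\le C$, so
\eqref{w1} implies $\|f_i\|_*^2\le C(\cE+\cD)$.
\end{proof}

\begin{proposition}\label{energy}
There is a constant $C_1$ such that, for small $\nu$ and $0<t\le T$,
\begin{equation}\label{ode}
  t\cE'+\Bigl(\frac14-\frac{C_1}{\nu}\,\cE^{1/2}\Bigr)\cD\le C_1\bigl(t\cE+\eps^6\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The operator $\cP_i$ has the form $\cP_if=t\partial_tf-\dv(\nabla f+Uf)$ for a
vector field $U$. Omitting the index $i$, we have
$\partial_t(f^2/\rho)=2g\,\partial_tf-g^2\partial_t\rho$ and
$(\nabla f+Uf)-g(\nabla\rho+U\rho)=\rho\nabla g$. One integration by parts then
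gives the relative entropy identity
\[
  t\frac{\mathrm d}{\mathrm dt}\int\rho g^2+2\int\rho|\nabla g|^2+\int g^2\,\cP\rho
  =2\int g\,\cP f.
\]
Summing over $i$ and using \eqref{w3}, we obtain
\begin{equation}\label{step0}
  t\cE'+\tfrac12\cD\le C(t+\eps)\cE+2\sum_{i=1}^N\int g_i\,\cP_if_i.
\end{equation}
It remains to test the three terms of \eqref{feq} against $g_i$. We shall use
that $|\int g_iu|\le\sqrt2\,\cE^{1/2}\|u\|_Y$ for every $u\in Y$. Also, by
Lemma~\ref{poincare} and \eqref{decay} with $n=1$,
\begin{equation}\label{vf}
  |v^{f_j}(\xi)|\le C\jx^{-2}\cD^{1/2},\qquad
  |v^{f_j}(\xi+\eta_{ij})|\le C\eps^2\jx^2\cD^{1/2}\quad(j\ne i).
\end{equation}

\smallskip\noindent{\bf Step 1:} {\sl Advection.} Since $w-G=\eps^2W+f$, we have
$\|V_i[w-G]\|_{L^\infty}\le C(t+\nu^{-1}\cD^{1/2})$. This field is divergence-free,
so
\[
  \Bigl|\int g_i\,V_i[w-G]\cdot\nabla f_i\Bigr|
  =\Bigl|\int\rho_ig_i\,V_i[w-G]\cdot\nabla g_i\Bigr|
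  \le C\bigl(t+\nu^{-1}\cD^{1/2}\bigr)\cE^{1/2}\cD^{1/2}.
\]

\smallskip\noindent{\bf Step 2:} {\sl Interaction.} We split
\[
  V_i[f]\cdot\nabla\hat w_i=\frac{\alpha_i}{\nu}\,v^{f_i}\cdot\nabla G
  +\sum_{j\ne i}\frac{\alpha_j}{\nu}\,v^{f_j}(\cdot+\eta_{ij})\cdot\nabla G
  +\eps^2V_i[f]\cdot\nabla W_i.
\]
By \eqref{vf}, the last two terms have norm at most $Ct\cD^{1/2}$ in $Y$. For the
first one, \eqref{moment} says that $\int\rho_ig_i\,\xi\cdot v^{f_i}=0$. Hence, by
\eqref{w2} and \eqref{vf},
\[
  \frac1\nu\Bigl|\int g_i\,v^{f_i}\cdot\nabla G\Bigr|
  =\frac1{2\nu}\Bigl|\int g_i\,(\rho_i-G)\,\xi\cdot v^{f_i}\Bigr|
  \le C\,\frac{\eps^2}{\nu}\,\cE^{1/2}\cD^{1/2}=Ct\,\cE^{1/2}\cD^{1/2}.
\]

\smallskip\noindent{\bf Step 3:} {\sl Residuum.} Proposition~\ref{residuum} gives
$|\int g_iR_i|\le C\eps^3\cE^{1/2}$.

\smallskip Inserting these bounds into \eqref{step0}, we arrive at
\[
  t\cE'+\tfrac12\cD\le Ct\cE+C\nu^{-1}\cE^{1/2}\cD
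  +C\bigl(\eps\cE+t\cE^{1/2}\cD^{1/2}+\eps^3\cE^{1/2}\bigr).
\]
Because $\cE\le C\cD$ and $\eps$ is small, Young's inequality bounds the last group
by $\frac14\cD+Ct^2\cE+C\eps^6$. This proves \eqref{ode}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

Since $\cE\le2\sum_i\|f_i\|_Y^2$, we know from \eqref{qual} that $\cE(t)\to0$ as
$t\to0$. Let $T_*\in(0,T]$ be the largest time such that
$\cE\le(\nu/4C_1)^2$ on $(0,T_*]$. On that interval, \eqref{ode} gives
$\cE'\le C_1(\cE+\nu^3t^2)$, so that
\begin{equation}\label{final}
  \cE(t)\le C_1e^{C_1T}\,\nu^3t^3.
\end{equation}
For small $\nu$ the right-hand side is strictly less than $(\nu/4C_1)^2$ on $(0,T]$.
Therefore $T_*=T$. By \eqref{w1} and \eqref{final},
\[
  \int f_i^2\,e^{\beta|\xi|^2}\dd\xi\le C\cE\le C\eps^6,\qquad0<t\le T.
\]
Combining this with \eqref{hatapp} and $\beta\le1/8$, we obtain \eqref{mainest}.
\qed

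\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{BS}]
In complex notation, $2\pi|v^f(\xi)|=|\int f(y)(\xi-y)^{-1}\dd y|$. The identity
\[
  \frac{\xi^{n+1}}{\xi-y}=\sum_{k=0}^n\xi^{n-k}y^k+\frac{y^{n+1}}{\xi-y}
\]
and the moment conditions give
\[
  (1+|\xi|^{n+1})\,|v^f(\xi)|\le\int|y|^n|f(y)|\dd y
  +\int\frac{(1+|y|^{n+1})\,|f(y)|}{|\xi-y|}\dd y.
\]
The first integral is at most $C\|f\|_*$. Since $|y|^{-1}\in L^{4/3}+L^4$, the second
is at most $C(\|\jx^3f\|_{L^4}+\|\jx^3f\|_{L^{4/3}})$. This is bounded by $C\|f\|_*$,
by the Sobolev and H\"older inequalities. We have proved the first estimate in
\eqref{decay}. The second follows from
$\langle\xi+\eta_{ij}\rangle^{-1}\le\sqrt2\,\jx\langle\eta_{ij}\rangle^{-1}\le3\eps\jx$.
Finally, the integral in \eqref{moment} equals
\[
  -\frac1{2\pi}\iint\frac{\xi\cdot y^\perp}{|\xi-y|^2}\,f(\xi)f(y)\dd\xi\dd y,
\]
and the integrand changes sign when $\xi$ and $y$ are exchanged.
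\end{proof}

\begin{proof}[Proof of Lemma~\ref{strain}]
Fix $j\ne i$ and write $\eta=\eta_{ij}$, so that $1/2\le\eps|\eta|\le L$. We have
$|v^G(y)|\le C\langle y\rangle^{-1}$ and $|\nabla v^G(y)|\le C\langle y\rangle^{-2}$.
If $\eps|\xi|\le1/4$, the segment from $\eta$ to $\eta+\xi$ stays at distance at
least $1/(4\eps)$ from the origin. Hence $|S_i|\le C\nu^{-1}\eps^2|\xi|=Ct|\xi|$. If
$\eps|\xi|\ge L+1$, then $|\xi+\eta|\ge1/\eps$, and so
$|S_i|\le C\eps/\nu=Ct/\eps\le Ct|\xi|$.

We turn to \eqref{Sexp}. For $\eps|\xi|\le1/4$ we have $|\xi|\le|\eta|/2$. Up to an
error $\cO(e^{-1/(64\eps^2)})$, the field $2\pi v^G(\xi+\eta)$ is then the
perpendicular gradient of
\[
  \log|\xi+\eta|=\log|\eta|+\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,\eps^n
  \Real\bigl[(\xi/z_{ij})^n\bigr].
\]
Subtracting the value of the field at $\xi=0$ removes the term $n=1$. The terms
$n\ge5$ contribute $\cO(\eps^5|\xi|^4)$. Multiplying by
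$\alpha_j/(2\pi\nu)=\alpha_jt/(2\pi\eps^2)$ and summing over $j$ gives \eqref{Sexp}.

For $\eps|\xi|\ge1/4$, each term in \eqref{Sexp} obeys the bound separately. Indeed
$|S_i|\le C/\nu=Ct\eps^{-2}\le Ct\eps^3|\xi|^5$, and
$\eps^{n-2}|D_{i,n}|\le C\eps^{n-2}|\xi|^{n-1}\le C\eps^3|\xi|^4$ for $n=2,3,4$.
\end{proof}

\end{document}
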